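\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\hr}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\hel}{H_{\mathrm{el}}}
\newcommand{\hH}{\widehat H}
\newcommand{\oQ}{\overline Q}
\newcommand{\uQ}{\underline Q}
\newcommand{\ob}{\overline b}
\newcommand{\ub}{\underline b}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
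\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The photoelectric effect at infinite times:\\
Multi-photon ionisation and the first radiative correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a one-electron atom in its ground state which is hit by $N$
photons, in the standard model of non relativistic quantum electrodynamics
without infrared cutoff. We determine the probability that the electron
escapes. Time is sent to infinity at fixed fine structure constant $\alpha$,
and asymptotic completeness is not assumed. If no $n-1$ of the photons
together reach the ionisation energy $\Delta E$, this probability is
$\alpha^{3n}(Q_n+o(1))$, with $Q_n$ given by $n$-th order perturbation theory.
In the same order the final velocity of the electron is distributed in
accordance with
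\[E_{kin}=h\nu_1+\dots+h\nu_n-\Delta E .\]
For hydrogen every $n$ occurs with $Q_n>0$. For hydrogen and one photon above
threshold we expand the probability up to and including $\alpha^6$, the order
of the first radiative correction.
\vspace{2mm}

\noindent{\bf MSC:} 81V10, 81U05, 81Q10.
\vspace{2mm}

\noindent{\bf Keywords:} Multi-Photon Ionisation, Propagation Estimates, QED.
\end{abstract}

\section{The photoelectric effect as a long time problem}

\subsection{Introduction}
A photoelectron is counted far from its atom and long after the light has
passed. The theory of this process has developed in the following steps.
\begin{itemize}
\item In 1905 Einstein \cite{Ei} obtained the relation $E_{kin}=h\nu-\Delta E$
from the absorption of a single light quantum. Formal perturbation theory of
higher order, beginning with G\"oppert-Mayer \cite{GM} in 1931, predicts that
several quanta can be absorbed together. Light below Einstein's threshold
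should therefore ionise too, with a smaller probability.
\item Bach, Klopp and Zenk \cite{BKZ} derived Einstein's relation to leading
order for a simplified atom with one bound state coupled to the quantised
field.
\item Zenk \cite{Z} extended this to Schr\"odinger operators with several bound
states and a class of regularised interactions. His ionisation probability is
a weak coupling limit. The state is observed at a time $\tau(g)\ll g^{-1}$,
the freely evolved state is subtracted, and the coupling constant $g$ tends to
zero before the detector is moved to infinity.
\item The strongest result known to us is due to Griesemer and Zenk
\cite{GZ2}, who treat the standard model with long range potentials. They
define ionisation as failure to relax to the ground state. Assuming asymptotic
completeness of Rayleigh scattering, they show that it has probability
$\alpha^3P^{(3)}+o(\alpha^3)$, with $P^{(3)}$ from first order perturbation
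theory in dipole approximation. Without that assumption they obtain $P^{(3)}$
from a definition of the type used in \cite{BKZ,Z}.
\end{itemize}
These results concern the absorption of one photon in lowest order, and they do
not follow the ejected electron to infinite times at fixed coupling. The
obstacle, pointed out in \cite{GZ2}, is that outgoing scattering states of the
ionised atom have not been constructed. We show that the escape probability can
be computed without them.

Section \ref{s-res} describes the results and Chapter \ref{ch2} fixes the
model, which is that of \cite{GZ2}. Chapter \ref{ch3} sorts the incoming state
by the number of absorbed photons. Chapter \ref{ch4} shows that an outgoing
electron stays outgoing for all times. Chapter \ref{ch5} contains the formulas
for the ionisation probability.

\subsection{Ionisation probability and results}\label{s-res}
Let $\Phi$ be the ground state of
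\[H=(p+\alpha^{3/2}A(\alpha x))^2+V+H_f ,\]
and let $\Psi=a_-^*(f_1)\cdots a_-^*(f_N)\Phi$ be the state with $N$ incoming
photons. Let $e_0<0$ be the ground state energy of $\hel=-\Delta+V$, and put
$F_R=\one(|x|\ge R)$. In the spirit of Ruelle \cite{Ru}, we define the upper
and lower ionisation probability of a state $X$ by
\begin{equation}\label{Q}
\begin{split}
\oQ(X)&=\lim_{R\to\infty}\limsup_{t\to\infty}\|F_Re^{-itH}X\|^2,\\
\uQ(X)&=\lim_{R\to\infty}\liminf_{t\to\infty}\|F_Re^{-itH}X\|^2 .
\end{split}
\end{equation}
Here $\alpha$ is fixed and nothing is subtracted. A statement about $Q$ is
always meant for both $\oQ$ and $\uQ$. We prove the following.
\begin{itemize}
\item \emph{The $n$-photon law} (Theorem \ref{t-main}). Let $1\le n\le N$, and
suppose that the energies of any $n-1$ of the photons add up to less than
$|e_0|$. This is no condition if $n=1$. Then
\[Q(\Psi)=\alpha^{3n}\|\one_c(\hel)\Psi^{(n)}\|^2+o(\alpha^{3n}),\]
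where $\Psi^{(n)}$ is the term of the dipole Dyson series in which $n$ photons
are absorbed. We also find the distribution of $x/t$ as $t\to\infty$ in this
order.
\item \emph{Every order occurs} (Theorem \ref{t-pos}). For hydrogen and each
$n$ there are photons of energy slightly above $|e_0|/n$ for which this
coefficient is positive. So photons of arbitrarily low frequency can ionise.
\item \emph{Corrections} (Theorem \ref{t-rad}). For hydrogen and one photon
with energies above $|e_0|$,
\[Q(\Psi)=q_3\alpha^3+q_5\alpha^5+q_6\alpha^6+o(\alpha^6).\]
Here $q_3=P^{(3)}$, $q_5$ corrects the dipole approximation, and $q_6$ is the
first radiative correction. In particular the latter is infrared finite.
\end{itemize}
For photons above threshold we also remove the assumption of asymptotic
completeness from \cite{GZ2}, see Remark \ref{r-GZ}. We do not prove that
$\oQ=\uQ$ exactly, only that they agree to the stated orders. We use the
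translation invariance of minimal coupling, so the abstract interactions of
\cite{Z} are not treated.

\section{The model, hypotheses and first estimates}\label{ch2}

\subsection{The electron}
\begin{hypothesis}\label{H1}
$V\in L^2_{loc}(\R^3)$ is real and tends to $0$ at infinity. Outside some ball
it is $C^1$, with $|\nabla V(x)|\le C|x|^{-1-\mu}$ for some $\mu\in(0,1]$. All
eigenvalues of $\hel=p^2+V$ are negative, and $e_0=\inf\sigma(\hel)<0$.
\end{hypothesis}
Then $e_0$ is a simple eigenvalue, with normalised eigenvector $\varphi_0$. By
\emph{hydrogen} we mean the example $V=-Z/|x|$, $Z>0$. We write $\one_{pp}$ and
$\one_c$ for the projections onto the pure point and continuous subspaces of
$\hel$, and $\sH^m$ for the Sobolev spaces.

We use two results from the scattering theory of $\hel$. The first is the
existence of the asymptotic momentum \cite{En}, \cite[Section 4.4]{DG}. There
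is a triple $p^+$ of commuting self-adjoint operators with
$\one_{\{0\}}(p^+)=\one_{pp}$ and $(p^+)^2=\hel\one_c$, such that for bounded
continuous $h$, strongly as $t\to\infty$,
\begin{equation}\label{pplus}
e^{it\hel}h(x/2t)e^{-it\hel}\to h(p^+),\qquad
e^{it\hel}h(p)e^{-it\hel}\one_c\to h(p^+)\one_c .
\end{equation}
The second, needed only in Section \ref{s-rad}, is the minimal velocity
estimate for hydrogen; see \cite{Sk} and \cite[Theorems 1.1, 1.2]{HSS}. For
$\chi\in C_0^\infty((0,\infty))$ there is $c>0$, and for every $M$ there is
$M'$, such that
\begin{equation}\label{minvel}
\|\one(|x|\le ct)e^{-it\hel}\chi(\hel)\la x\ra^{-M'}\|\le C_Mt^{-M},
\qquad t\ge1 .
\end{equation}

\subsection{Photons and the interaction}
The one-photon space is $\mathfrak h=\{f\in L^2(\R^3,\C^3):k\cdot f(k)=0\}$,
and $v^\perp$ denotes the part of $v\in\C^3$ transversal to $k$. Let $\F$ be
the bosonic Fock space over $\mathfrak h$, with vacuum $\Omega$ and vacuum
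projection $P_\Omega$. Put $H_f=d\Gamma(|k|)$, $P_f=d\Gamma(k)$ and
$\Lambda=H_f+1$. For a real Schwartz function $\kappa$ and the standard basis
$\mathbf e_i$ of $\R^3$ let
\[A_i(y)=a(G_{y,i})+a^*(G_{y,i}),\qquad
G_{y,i}(k)=\frac{\kappa(k)}{\sqrt{2|k|}}\,e^{-ik\cdot y}\,\mathbf e_i^\perp .\]
On $\hr=L^2(\R^3)\otimes\F$ we set
\[g=\alpha^{3/2},\quad \Pi=p+gA(\alpha x),\quad H=\Pi^2+V+H_f,\quad
H_0=\hel+H_f .\]

Throughout, $\alpha$ is small. How small may depend on $V$, $\kappa$, the
photon wave functions, and on cutoffs or energy bounds that have been fixed.
Constants do not depend on $\alpha$ or on time. An estimate containing $M$
holds for every $M\in\N$. Convergence refers to $\alpha\to0$ unless another
limit is named.

The usual bounds on field operators give $\|(H-H_0)(H_0+i)^{-1}\|\le Cg$. So
$H$ is self-adjoint on $\D=\D(p^2+\Lambda)$, its graph norm is uniformly
equivalent to that of $p^2+\Lambda$, and $H\to H_0$ in norm resolvent sense. In
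particular $E=\inf\sigma(H)\to e_0$. We abbreviate
\[\hH=H-E,\quad \hH_0=H_0-e_0,\quad K=\hH+1,\quad
\hr_\lambda=\Ran\one(H\le\lambda).\]
Commuting $H$ with $H_f$ only puts powers of $|k|$ into the coupling functions.
Hence the multiple commutators of $K^{-1}$ with $H_f$ are uniformly bounded
from $\hr$ to $\D$, and induction gives the well known bounds (cf.\ \cite{FGS})
\begin{equation}\label{higher}
\|(p^2+\Lambda)\Lambda^mK^{-m-1}\|\le C_m,\qquad m\in\N_0 .
\end{equation}
Griesemer \cite{Gr} proved that $e^{\delta|x|}\one(H\le\lambda)$ is bounded for
some $\delta>0$ if $\lambda<\inf\sigma(H-V)$. Since $H-V\ge0$, we have for
fixed $\alpha$
\begin{equation}\label{bound}
\lim_{R\to\infty}\|F_R\one(H\le\lambda)\|=0\qquad\text{if }\lambda<0 .
\end{equation}

\subsection{The ground state}
For small $\alpha$, $E$ is a simple eigenvalue of $H$ \cite{BFS,GLL}. Let
$\Phi_0=\varphi_0\otimes\Omega$, and let $\Phi$ be a normalised ground state
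with $\la\Phi_0,\Phi\ra\ge0$.

\begin{lemma}\label{l-gs}
(a) $\|e^{\delta|x|}\Phi\|+\|e^{\delta|x|}\Pi\Phi\|\le C$ for some $\delta>0$.

\noindent(b) $\Phi\to\Phi_0$, and the following three families converge:
\[g^{-2}(E-e_0),\qquad g^{-1}(\Pi\Phi-p\Phi_0),\qquad
g^{-2}P_\Omega(\Pi\Phi-p\Phi_0).\]
\end{lemma}
\begin{proof}
(a) Choose $\delta$ and $R$ with $V-E-\delta^2\ge|e_0|/2$ for $|x|\ge R$, and
let $\rho=\delta\min\{(|x|-R)_+,m\}$. The eigenvalue equation and $H_f\ge0$
give
\[\|\Pi e^\rho\Phi\|^2+\la e^\rho\Phi,(V-E-|\nabla\rho|^2)e^\rho\Phi\ra\le0 .\]
The region $|x|\le R$ contributes a bounded amount to the second term. Now let
$m\to\infty$.

(b) We start with the infrared argument of \cite{BFS,GLL}. The pull-through
formula reads
\[g^{-1}a(k)\Phi=-\frac{2\kappa(k)}{\sqrt{2|k|}}\,(\hH+|k|)^{-1}
e^{-i\alpha k\cdot x}\,\Pi^\perp\Phi .\]
By $2\Pi\Phi=i\hH x\Phi$, $|e^{-i\alpha k\cdot x}-1|\le\alpha|k||x|$ and (a),
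the norm of this vector is at most $C|\kappa(k)||k|^{-1/2}$, which is square
integrable. Since $\|P_\Omega^\perp\phi\|^2\le\int\|a(k)\phi\|^2dk$, we get
$P_\Omega^\perp\Phi=\cO(g)$. The vacuum component of the eigenvalue equation is
\begin{equation}\label{vac}
(\hel-e_0)P_\Omega\Phi=(E-e_0)P_\Omega\Phi
-2g\,p\cdot P_\Omega AP_\Omega^\perp\Phi-g^2P_\Omega A^2\Phi ,
\end{equation}
where $A=A(\alpha x)$. The operators $P_\Omega A$ and $P_\Omega A^2$ are
uniformly bounded and converge strongly, and the reduced resolvent of $\hel$ at
$e_0$ maps $\sH^{-1}$ to $\sH^1$. Hence $\Phi\to\Phi_0$. As $\Phi$ is bounded
in $\D$, also $\Pi\Phi\to p\Phi_0$.

It follows that $g^{-1}a(k)\Phi$ converges for almost every $k$. By dominated
convergence $g^{-1}P_\Omega^\perp\Phi$ converges. So the last two terms in
\eqref{vac}, divided by $g^2$, converge in $\sH^{-1}$. Pairing with $\varphi_0$
shows that $g^{-2}(E-e_0)$ converges. Applying the reduced resolvent shows that
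$g^{-2}(P_\Omega\Phi-\la\Phi_0,\Phi\ra\Phi_0)$ converges in $\sH^1$. Moreover
$1-\la\Phi_0,\Phi\ra^2=\|P_\Omega^\perp\Phi\|^2+\cO(g^4)$, so
$g^{-2}P_\Omega(\Phi-\Phi_0)$ converges in $\sH^1$.

Finally $\hH(\Phi-\Phi_0)=-\hH\Phi_0=\cO(g)$. Thus $g^{-1}(\Phi-\Phi_0)$ is
bounded in $\D$ and converges in $\hr$, hence in the form domain. The claims
follow from $\Pi\Phi-p\Phi_0=p(\Phi-\Phi_0)+gA\Phi$.
\end{proof}

\subsection{Photon clouds}
\begin{hypothesis}\label{H2}
$f_1,\dots,f_N\in\mathfrak h\cap C_0^\infty(\R^3\setminus\{0\},\C^3)$.
\end{hypothesis}
Both hypotheses are assumed from now on. Put $f_{j,t}=e^{-it|k|}f_j$ and
$I_j=\{|k|:k\in\supp f_j\}$. For $S\subseteq\{1,\dots,N\}$, with complement
$S^c$, let
\[a^*(f_{S,t})=\prod_{j\in S}a^*(f_{j,t}),\qquad
I_S=\sum_{j\in S}I_j,\qquad I_\emptyset=\{0\}.\]
The index $t$ is omitted when $t=0$. The $j$-th photon defines a divergence
free classical vector potential
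\[\cA_j(t,y)=[A(y),a^*(f_{j,t})]
=\int\frac{\kappa(k)}{\sqrt{2|k|}}\,e^{ik\cdot y-it|k|}f_j(k)\,dk .\]
It is bounded together with all derivatives, and by non stationary phase
\begin{equation}\label{Adecay}
|\partial_y^\beta\cA_j(t,y)|\le C_{M,\beta}\la t\ra^{-M}
\qquad\text{for }|y|\le\la t\ra/2 .
\end{equation}

The operators $\Lambda^ma^*(f_{S,t})\Lambda^{-m-|S|}$ are bounded uniformly in
$t$. A family that converges in $\hr$ and is bounded in every $\D(\Lambda^m)$
converges in every $\D(\Lambda^m)$. Together with \eqref{higher}, this
justifies applying creation operators to the limits below. Furthermore, for
$\phi\in\hr_\lambda$, $r\ge1$ and $|\beta|\le1$,
\begin{equation}\label{tail}
\|F_{2r}\Pi^\beta a^*(f_{S,t})\phi\|^2\le C_\lambda\|F_r\phi\|\,\|\phi\| .
\end{equation}
Indeed, let $\zeta$ be a smooth function of $x/r$ which is $0$ for $|x|\le r$
and $1$ for $|x|\ge2r$. The left hand side is at most
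$C\la\zeta\phi,(p^2+\Lambda)\Lambda^{2|S|}\zeta\phi\ra$, and \eqref{higher}
applies.

\section{An exact expansion of the incoming state}\label{ch3}

\subsection{Maximal velocity and scattering states}
Maximal velocity bounds and asymptotic creation operators are well known
\cite{Sk,FGS,GZ1}. We include short proofs because we need uniformity in
$\alpha$. The first uses the exponential weights of Combes and Thomas
\cite{CT}.

\begin{lemma}\label{l-max}
For $\chi\in C_0^\infty(\R)$ there is $c_*>1$ such that
\[\|F_{c_*r}e^{-itH}\chi(H)(1-F_r)\|\le C_Mr^{-M}
\qquad\text{for }r\ge\max\{1,|t|\}.\]
The same holds with $\hel$ in place of $H$.
\end{lemma}
\begin{proof}
Fix $c$ with $H+c\ge1$ and $\supp\chi\subset(-c,\infty)$, and let
$\cR=(H+c)^{-1}$. For $\rho=\frac12\min\{|x|,c_*r\}$ the form
$e^\rho(H+c)e^{-\rho}$ has real part $H+c-|\nabla\rho|^2\ge\frac12$. Thus
$\|e^\rho\cR e^{-\rho}\|\le2$, and the exponential series gives
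\[\|F_{c_*r}e^{i\tau\cR}(1-F_r)\|\le e^{2|\tau|-(c_*-1)r/2}.\]
Write $e^{-it(H+c)}\chi(H)=\int\widehat m_t(\tau)e^{i\tau\cR}d\tau$, where
$m_t(z)=e^{-it/z}\chi(1/z-c)$ has compact support in $(0,\infty)$. The function
$\widehat m_t$ is uniformly bounded. By non stationary phase there is $c_0$
such that $|\widehat m_t(\tau)|\le C_M|\tau|^{-M-1}$ for $|\tau|\ge c_0r$. Take
$c_*=4c_0+3$. Then $|\tau|\le c_0r$ contributes $\cO(re^{-r})$, and the rest
contributes $\cO(r^{-M})$.
\end{proof}

We say that a bounded function $v(t)$ has \emph{frequencies in} a compact set
$I$ if the distribution $\int e^{it\omega}v(t)dt$ is supported in $I$. This
property survives bounded pointwise limits, and frequency sets add under
bounded multilinear maps. The function $e^{-itH}\phi$ has frequencies in $I$ if
and only if $\phi\in\Ran\one_I(H)$.

\begin{lemma}\label{l-asy}
For $\phi\in\hr_\lambda$ the limits
\[a_\pm^*(f_S)\phi=\lim_{t\to\pm\infty}e^{itH}a^*(f_{S,t})e^{-itH}\phi\]
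exist and have norm at most $C_\lambda\|\phi\|$. Moreover:
\begin{itemize}
\item[(a)] If $\phi\in\Ran\one_I(H)$ with $I$ compact, then
$a_\pm^*(f_S)\phi\in\Ran\one_{I+I_S}(H)$.
\item[(b)] If $\phi_\alpha\in\hr_\lambda$ and $\phi_\alpha\to\phi_0$, then
$a_\pm^*(f_S)\phi_\alpha\to a^*(f_S)\phi_0$.
\item[(c)] The vectors $\Psi_S=a_-^*(f_S)\Phi$ satisfy
$\|e^{-it\hH}\Psi_S-a^*(f_{S,t})\Phi\|\le C_M\la t\ra^{-M}$ for $t\le0$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $\chi\in C_0^\infty(\R)$ with $\chi=1$ on $[e_0-1,\lambda]$. By
\eqref{higher} the operators $U(t)=e^{itH}a^*(f_{S,t})e^{-itH}\chi(H)$ are
uniformly bounded. Their derivative is
$U'(t)=ie^{itH}[\Pi^2,a^*(f_{S,t})]e^{-itH}\chi(H)$. With
$\cA_j=\cA_j(t,\alpha x)$,
\[[\Pi^2,a^*(f_{S,t})]=2g\sum_{j\in S}\cA_j\cdot\Pi\,a^*(f_{S\setminus\{j\},t})
-g^2\sum_{\substack{j,l\in S\\ j\ne l}}\cA_j\cdot\cA_l\,
a^*(f_{S\setminus\{j,l\},t}).\]
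Where $\alpha|x|\le\la t\ra/2$ we use \eqref{Adecay}. Elsewhere we use
\eqref{tail} and Lemma \ref{l-max} with $r=\la t\ra/(4c_*\alpha)$. This gives
\[\|U'(t)\phi\|\le C_M\,g\,\la t\ra^{-M}\|\la x\ra^{2M}\phi\| .\]
So on a dense set the limits $U(\pm\infty)\phi$ exist and differ from
$a^*(f_S)\chi(H)\phi$ by $\cO(g)$. Existence and (b) follow, and (c) follows
with Lemma \ref{l-gs}(a). For (a), note that $e^{-isH}a_\pm^*(f_S)\phi$ is the
limit of $e^{itH}a^*(f_{S,t+s})e^{-i(t+s)H}\phi$. As a function of $s$, the
latter has frequencies in $I+I_S$.
\end{proof}

Our initial state is $\Psi=\Psi_{\{1,\dots,N\}}$.

\subsection{Sorting by the number of absorbed photons}
The amplitudes of formal perturbation theory are defined by
$w_\emptyset=\psi_\emptyset=\varphi_0$ and, for $S\ne\emptyset$,
\begin{equation}\label{dyson}
\begin{split}
J_S^0(t)&=2\sum_{j\in S}\cA_j(t,0)\cdot p\,w_{S\setminus\{j\}}(t)
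+\sum_{\substack{j,l\in S\\ j\ne l}}\cA_j(t,0)\cdot\cA_l(t,0)\,
w_{S\setminus\{j,l\}}(t),\\
w_S(t)&=-i\int_{-\infty}^te^{-i(t-s)(\hel-e_0)}J_S^0(s)\,ds,\\
\psi_S&=-i\int_{\R}e^{is(\hel-e_0)}J_S^0(s)\,ds .
\end{split}
\end{equation}
The dot product is bilinear. Thus $\psi_S$ is the coefficient of
$\prod_{j\in S}z_j$ in the Dyson series of an electron that starts in
$\varphi_0$ and is driven by the classical field $\sum_jz_j\cA_j(t,0)$. The
next proof shows that the integrals converge.

The following theorem is a reduction formula of LSZ type. Its first order is
\cite[Theorem 1.1]{GZ2}. Reduction formulas for Rayleigh scattering are used in
\cite{BFP}.

\begin{theorem}\label{t-red}
There are vectors $\xi_S\in\Ran\one_{E+I_S}(H)$, with $\xi_\emptyset=\Phi$,
such that
\begin{equation}\label{red}
\Psi=\sum_Sg^{|S|}a_+^*(f_{S^c})\xi_S\qquad\text{and}\qquad
\xi_S\to\psi_S\otimes\Omega .
\end{equation}
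In particular $\psi_S\in\Ran\one_{e_0+I_S}(\hel)$.
\end{theorem}
\begin{proof}
Let $z_1,\dots,z_N$ be commuting symbols with $z_j^2=0$. Put
$z^S=\prod_{j\in S}z_j$ and $a^*_t=\sum_jz_ja^*(f_{j,t})$. Define $v_S(t)$ by
the finite sums
\begin{equation}\label{gen}
\sum_Sg^{|S|}z^Sv_S(t)=e^{-a_t^*}\sum_Sz^Se^{-it\hH}\Psi_S ,
\end{equation}
that is,
\[g^{|S|}v_S(t)=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}
a^*(f_{S\setminus S',t})e^{-it\hH}\Psi_{S'} .\]
By Lemma \ref{l-asy}, $v_S$ is a smooth bounded $\D$-valued function with
frequencies in $I_S$. We have $v_\emptyset=\Phi$, and $v_S(t)\to0$ as
$t\to-\infty$ if $S\ne\emptyset$. The operator $e^{-a_t^*}$ commutes with
$i\partial_t-H_f$, and
$e^{-a_t^*}\Pi e^{a_t^*}=\Pi+g\sum_jz_j\cA_j$, where $\cA_j=\cA_j(t,\alpha x)$.
Comparing coefficients gives
\begin{equation}\label{hier}
(i\partial_t-\hH)v_S=J_S:=2\sum_{j\in S}\cA_j\cdot\Pi\,v_{S\setminus\{j\}}
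+\sum_{\substack{j,l\in S\\ j\ne l}}\cA_j\cdot\cA_l\,v_{S\setminus\{j,l\}} .
\end{equation}

We first show that the electron does not keep up with the light. By Lemmas
\ref{l-asy}(c) and \ref{l-gs}(a) and by \eqref{tail},
$\|F_{2r}e^{ir\hH}\Psi_S\|\le C_Mr^{-M}$. Evolve this state from time $-r$ to
time $t$, and apply Lemma \ref{l-max} with $2r$ in place of $r$. We obtain
$\|F_{2c_*r}e^{-it\hH}\Psi_S\|\le C_Mr^{-M}$ for $r\ge\la t\ra$. With
$r=\la t\ra/(8c_*\alpha)$ and \eqref{tail} this yields, for $|\beta|\le1$,
\[\|\one(\alpha|x|\ge\la t\ra/2)\Pi^\beta v_S(t)\|
\le C_M\,g^{-|S|}\alpha^M\la t\ra^{-M}.\]
For large $M$ the factor $\alpha^M$ absorbs $g^{-|S|}$. Together with
\eqref{Adecay} we get
\begin{equation}\label{Jbound}
\|J_S(t)\|\le C\la t\ra^{-2}
\Big(1+\max_{S'\subsetneq S}\sup_s\|v_{S'}(s)\|_{\D}\Big).
\end{equation}

Next we show by induction on $|S|$ that $\sup_t\|v_S(t)\|_\D\le C$ and that
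$v_S(t)\to w_S(t)\otimes\Omega$ for each $t$. For $S=\emptyset$ this is Lemma
\ref{l-gs}. For $S\ne\emptyset$,
\[v_S(t)=-i\int_{-\infty}^te^{-i(t-s)\hH}J_S(s)\,ds\]
is uniformly bounded in $\hr$ by \eqref{Jbound}. Its frequencies lie in the
fixed compact set $I_S$, so Bernstein's inequality bounds $\partial_tv_S$. Then
\eqref{hier} bounds $\hH v_S$. For $S'\subsetneq S$, convergence in $\hr$ and
boundedness in $\D$ imply $\Pi v_{S'}(s)\to p\,w_{S'}(s)\otimes\Omega$. Hence
$J_S(s)\to J_S^0(s)\otimes\Omega$. Since $e^{is\hH}\to e^{is\hH_0}$ strongly,
dominated convergence completes the induction. It also shows that
\begin{equation}\label{xi}
\xi_S:=\lim_{t\to\infty}e^{it\hH}v_S(t)=-i\int_\R e^{is\hH}J_S(s)\,ds
\end{equation}
converges to $\psi_S\otimes\Omega$.

The function $e^{-is\hH}\xi_S=\lim_{t\to\infty}e^{it\hH}v_S(t+s)$ has
frequencies in $I_S$, so $\xi_S\in\Ran\one_{E+I_S}(H)$. Finally, multiplying
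\eqref{gen} by $e^{a_t^*}$ gives
$e^{-it\hH}\Psi=\sum_Sg^{|S|}a^*(f_{S^c,t})v_S(t)$. Apply $e^{it\hH}$ and let
$t\to\infty$ to obtain \eqref{red}.
\end{proof}

\section{The escape of the electron}\label{ch4}

\subsection{A propagation estimate for all times}
The interaction does not decay along the path of the electron, so a comparison
with $e^{-itH_0}$ is useless for large times. We work instead with the total
momentum $P=p+\alpha P_f$, which commutes with $H-V$ and with $\Lambda$. We have
\begin{equation}\label{B}
\Pi=P+B,\qquad B=gA(\alpha x)-\alpha P_f,\qquad
\|B\phi\|\le C\alpha\|\Lambda\phi\| .
\end{equation}
So the velocity $2\Pi$ is close to $2P$ as long as the field energy is bounded,
however many soft photons are emitted. The Lee--Low--Pines transformation
$e^{i\alpha x\cdot P_f}$ \cite{LLP} maps the pair $(x,P)$ to $(x,p)$. Norm
bounds for functions of $x$ and $P$ can therefore be checked in $L^2(\R^3)$.
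The proof below uses the method of propagation observables of Sigal and Soffer,
with a bootstrap as in \cite{Sk,HSS}.

\begin{theorem}\label{t-esc}
Fix $q\in\R^3$ and $0<r<r'<|q|$. For $T\ge1$ and
$\phi\in\Ran\one(K\le\alpha^{-1/2})$ with $\|\phi\|\le1$, put
\[\delta=\|\one(|x/2T-q|>r)\phi\|+\|\one(|P-q|>r)\phi\| .\]
Then
\[\sup_{t\ge T}\|\one(|x/2t-q|>r')e^{-i(t-T)H}\phi\|
\le C_M(\delta+T^{-\mu/2}+\alpha^M).\]
For hydrogen, $T^{-\mu/2}$ can be replaced by $T^{-M}$.
\end{theorem}
\begin{proof}
We may assume that $T$ is large. Put $y=x/2t$, $\phi_t=e^{-i(t-T)H}\phi$ and
$\eps=(r'-r)/4$.

\emph{Step 1: Kernel estimates.} Let $w\in C_0^\infty(\R^3)$. Let
$\Sigma_1\subset\R^3$ be closed, and let $\Sigma_2$ be compact and disjoint
from $\Sigma_1$. In momentum space $w(y)$ is a convolution with a Schwartz
function of width $1/t$. So Schur's test gives
\begin{equation}\label{disj}
\|\la P\ra\one_{\Sigma_1}(P)w(y)\one_{\Sigma_2}(P)\|\le C_Mt^{-M}.
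\end{equation}
Now suppose $0\notin\supp w$, and take
$\zeta\in C_0^\infty(\R^3\setminus\{0\})$ with $\zeta=1$ near $\supp w$. For
$u\in C_0^\infty(\R^3)$, the operator $V(1-\zeta(y))u(p)w(y)$ on $L^2(\R^3)$ has
Hilbert--Schmidt norm $\cO(t^{-M})$. Indeed, $V\in L^2+L^\infty$, $u(p)$ is a
convolution with a Schwartz function, and the two supports are a distance of
order $t$ apart. The function $V\zeta(y)$ of $x$ has Lipschitz constant
$\cO(t^{-1-\mu})$. Hence
\begin{equation}\label{Vcomm}
[V,u(P)]w(y)=[V\zeta(y),u(P)]w(y)+\cO(t^{-M})=\cO(t^{-1-\mu}).
\end{equation}

\emph{Step 2: The observable.} Choose a smooth $u$ with $0\le u\le1$ which
equals $1$ on $\{|\cdot-q|\le r\}$ and is supported in $\{|\cdot-q|<r+\eps\}$.
Choose a real $\gamma_0\in C_0^\infty((r+3\eps,r'))$ with $\int\gamma_0^2=1$.
Put
\[\gamma(y)=\gamma_0(|y-q|),\qquad
\theta(y)=\int_{|y-q|}^\infty\gamma_0(s)^2ds,\qquad
\mathbf e=\frac{y-q}{|y-q|},\]
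so that $\nabla\theta=-\gamma^2\mathbf e$. With $u=u(P)$ and $\theta=\theta(y)$
let
\[m(t)=\la\phi_t,(1-u\theta u)\phi_t\ra
=\la\phi_t,(1-u^2)\phi_t\ra+\|(1-\theta)^{1/2}u\phi_t\|^2 .\]
Then $m(T)\le2\delta^2$ and $\|\one(|y-q|>r')\phi_t\|\le2m(t)^{1/2}$. Put
$\Gamma=\gamma(y)u(P)$ and $\eta=\Gamma\phi_t$. Since
$\partial_t\theta+i[\Pi^2,\theta]=t^{-1}\re\,(\nabla\theta\cdot(\Pi-y))$,
\begin{equation}\label{mprime}
-m'(t)=\frac1t\re\la\mathbf e\,\eta,(y-\Pi)\eta\ra
+2\re\la\phi_t,i[V,u]\theta u\,\phi_t\ra .
\end{equation}
The commutator of $\Pi$ with $\gamma$ does not contribute to the real part. On
$\supp\gamma$ we have $|y-q|\ge r+3\eps$, while \eqref{disj} gives
$\|(P-q)\eta\|\le(r+\eps)\|\eta\|+C_Mt^{-M}$. Therefore
\begin{equation}\label{posit}
\re\la\mathbf e\,\eta,(y-\Pi)\eta\ra
\ge\|\eta\|\big(2\eps\|\eta\|-\|B\eta\|-C_Mt^{-M}\big).
\end{equation}

\emph{Step 3: The recoil.} We claim that for small $\alpha$
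\begin{equation}\label{recoil}
\|B\eta\|\le\eps\|\eta\|+C_M\alpha^Mt^{-1/2}.
\end{equation}
Put $\lambda=\alpha^{-1/2}$. From $[K,\Gamma]=[\Pi^2,\gamma]u+\gamma[V,u]$ and
\eqref{Vcomm} we get $\|[K,\Gamma]K^{-1}\|\le C/t$. For
$\Xi=\one(K>2\lambda)\Gamma\one(K\le\lambda)$ this gives
\[\|K\Xi\|\le\|\Xi K\|+C\lambda/t\le\lambda\|\Xi\|+C\lambda/t
\le\tfrac12\|K\Xi\|+C\lambda/t .\]
So $\|K\eta\|\le2\lambda\|\eta\|+C\lambda/t$, and by \eqref{B} and
\eqref{higher}
\[\|B\eta\|\le C\alpha^{1/2}\|\eta\|+C/t .\]
On the other hand, $\Gamma$ commutes with $\Lambda$, and
$\|\Lambda^l\phi_t\|\le C_l\alpha^{-l/2}$ for all $l$ by \eqref{higher}.
Splitting at $\Lambda=\alpha^{-3/4}$ gives
\[\|B\eta\|\le C\alpha^{1/4}\|\eta\|+C_M\alpha^{2M}.\]
As $\min\{t^{-1},\alpha^{2M}\}\le\alpha^Mt^{-1/2}$, \eqref{recoil} follows.

Combining \eqref{mprime}, \eqref{posit} and \eqref{recoil}, we find
\begin{equation}\label{diffineq}
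m'(t)\le2|\la\phi_t,[V,u]\theta u\,\phi_t\ra|+C_M(t^{-M}+\alpha^Mt^{-3/2}).
\end{equation}
The first term is $\cO(t^{-1-\mu})$ by \eqref{Vcomm}. Integration from $T$
proves the first assertion.

\emph{Step 4: Hydrogen.} Choose functions $u_1,u_2,\dots$ as in Step 2, with
$u_{j+1}=1$ near $\supp u_j$, and let $m_j$ be the corresponding quantities.
Now $V\zeta(y)=t^{-1}w(y)$ with $w\in C_0^\infty$. By \eqref{Vcomm},
\[[V,u_{j+1}]\theta u_{j+1}=-t^{-1}[w(y),1-u_{j+1}]\theta u_{j+1}+\cO(t^{-M}).\]
This operator is $\cO(t^{-2})$. By \eqref{disj} it becomes $\cO(t^{-M})$ when
multiplied by $u_j$ from either side. Since $\|(1-u_j)\phi_t\|^2\le m_j(t)$,
the first term in \eqref{diffineq} for $m_{j+1}$ is at most
$Ct^{-2}m_j(t)+C_Mt^{-M}$. Hence
\[\sup_{t\ge T}m_{j+1}\le2\delta^2+CT^{-1}\sup_{t\ge T}m_j
+C_M(T^{-M}+\alpha^M).\]
Finitely many iterations give any prescribed power of $T^{-1}$.
\end{proof}

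\subsection{Exchanging the limits $t\to\infty$ and $\alpha\to0$}
The function $\oQ^{1/2}$ is a seminorm dominated by the norm. So
$\cB=\{\phi:\oQ(\phi)=0\}$ is a closed subspace, which depends on $\alpha$.
Adding an element of $\cB$ changes neither $\oQ$ nor $\uQ$. For $\phi\in\cB$
and bounded continuous $h$,
\begin{equation}\label{Bvel}
\lim_{t\to\infty}\|(h(x/2t)-h(0))e^{-itH}\phi\|=0 .
\end{equation}
By \eqref{bound}, \eqref{tail} and the definition of $a_+^*$, outgoing photons
do not ionise:
\begin{equation}\label{outB}
a_+^*(f_S)\hr_\lambda\subseteq\cB\qquad\text{if }\lambda<0 .
\end{equation}

\begin{theorem}\label{t-stab}
Let $X_\alpha\to X$ in $\hr$. Then $Q(X_\alpha)\to\|\one_cX\|^2$, and for every
bounded continuous $h$
\begin{equation}\label{stab}
\lim_{\alpha\to0}\limsup_{t\to\infty}
\|h(x/2t)e^{-itH}X_\alpha-e^{-itH}h(p^+)X\|=0 .
\end{equation}
\end{theorem}
\begin{proof}
Both $Q^{1/2}$ and the norm in \eqref{stab} are Lipschitz continuous in the
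vectors, uniformly in $\alpha$ and $t$. So we may take $X_\alpha=X$ and choose
$X$ from a dense set.

Let $X=\varphi\otimes a^*(f_S)\Omega$, where $\hel\varphi=e\varphi$ and the
photons are arbitrary subject to Hypothesis \ref{H2}. These vectors are total
in $\Ran\one_{pp}$. As $e<0$, there is $\chi\in C_0^\infty((-\infty,0))$ with
$\chi(e)=1$. The vector $a_+^*(f_S)\chi(H)(\varphi\otimes\Omega)$ lies in $\cB$
by \eqref{outB}, and it tends to $X$ by Lemma \ref{l-asy}(b). Thus
\begin{equation}\label{dist}
\operatorname{dist}(\one_{pp}X,\cB)\to0\qquad\text{for every }X\in\hr .
\end{equation}
With \eqref{Bvel} this proves \eqref{stab} on $\Ran\one_{pp}$.

Now let $X=\one_\Sigma(p^+)X$ with $\Sigma\subset\R^3\setminus\{0\}$ compact.
These vectors are dense in $\Ran\one_c$. For small $r$, cover $\Sigma$ by
finitely many disjoint cubes $\Sigma_i$ of a grid of mesh $r/2$, with centres
$q_i$ satisfying $|q_i|>2r$. Put $X_i=\one_{\Sigma_i}(p^+)X$. We apply Theorem
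\ref{t-esc} with $q=q_i$, $r'=2r$ and
\[\phi=\one(K\le\alpha^{-1/2})e^{-iTH}X_i .\]
For fixed $T$, $\phi\to e^{-iTH_0}X_i$. Choose a continuous $w$ with
$\one(|\cdot-q_i|>r)\le w\le1$ which vanishes on $\Sigma_i$. Since
$w(P)\to w(p)$ strongly,
\[\limsup_{\alpha\to0}\delta\le
\|w(x/2T)e^{-iTH_0}X_i\|+\|w(p)e^{-iTH_0}X_i\| .\]
By \eqref{pplus} the right hand side tends to $0$ as $T\to\infty$. Hence
\begin{equation}\label{cone}
\lim_{\alpha\to0}\limsup_{t\to\infty}\|\one(|x/2t-q_i|>2r)e^{-itH}X_i\|=0 .
\end{equation}
Let $\omega_r$ be the largest oscillation of $h$ on one of the balls
$\{|\cdot-q_i|\le2r\}$. Each point lies in a bounded number of these balls,
independently of $r$, and $\sum\|X_i\|^2=\|X\|^2$. So \eqref{cone} implies
\[\limsup_{\alpha\to0}\limsup_{t\to\infty}
\Big\|\sum_i(h(x/2t)-h(q_i))e^{-itH}X_i\Big\|\le C\omega_r\|X\| .\]
Also $\|\sum h(q_i)X_i-h(p^+)X\|\le\omega_r\|X\|$. Letting $r\to0$ proves
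\eqref{stab}.

The balls avoid the origin, so \eqref{cone} also gives $Q(X)\to\|X\|^2$ on
$\Ran\one_c$. Together with \eqref{dist} this proves the first assertion.
\end{proof}

\section{Formulas for the ionisation probability at infinite time}\label{ch5}

\subsection{The $n$-photon law}
\begin{theorem}\label{t-main}
Assume Hypotheses \ref{H1} and \ref{H2}. Let $1\le n\le N$, and suppose that
$\max I_S<|e_0|$ whenever $|S|=n-1$. With $\psi_S$ from \eqref{dyson}, put
\[\Psi^{(n)}=\sum_{|S|=n}\psi_S\otimes a^*(f_{S^c})\Omega .\]
Then
\begin{equation}\label{main}
\lim_{\alpha\to0}\alpha^{-3n}\oQ(\Psi)=\lim_{\alpha\to0}\alpha^{-3n}\uQ(\Psi)
=Q_n:=\|\one_c\Psi^{(n)}\|^2 .
\end{equation}
Let $\sigma_n$ be the spectral measure of $p^+$ in the vector
$\one_c\Psi^{(n)}$. For every bounded continuous $h$ with $h(0)=0$,
\begin{equation}\label{veldist}
\lim_{\alpha\to0}\limsup_{t\to\infty}\Big|\alpha^{-3n}
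\la e^{-itH}\Psi,h(x/2t)e^{-itH}\Psi\ra-\int h\,d\sigma_n\Big|=0 .
\end{equation}
The measure $\sigma_n$ is carried by the momenta $q$ with
\begin{equation}\label{einstein}
q^2=\sum_{j\in S}\omega_j-|e_0|
\qquad\text{for some }S\text{ with }|S|=n\text{ and some }\omega_j\in I_j .
\end{equation}
\end{theorem}
\begin{proof}
If $|S|<n$, then $E+\max I_S<0$ for small $\alpha$. By \eqref{outB} the
corresponding terms of \eqref{red} lie in $\cB$. Hence
$\Psi-g^nX_\alpha\in\cB$, where
\[X_\alpha=\sum_{|S|\ge n}g^{|S|-n}a_+^*(f_{S^c})\xi_S .\]
By Theorem \ref{t-red} and Lemma \ref{l-asy}(b), $X_\alpha\to\Psi^{(n)}$. Now
\eqref{main} and \eqref{veldist} follow from Theorem \ref{t-stab} and
\eqref{Bvel}. Finally, \eqref{einstein} follows from $(p^+)^2=\hel\one_c$ and
$\psi_S\in\Ran\one_{e_0+I_S}(\hel)$.
\end{proof}

\begin{remark}
Write $\cA_j(t,0)=\int e^{-it\omega}\widehat\cA_j(\omega)\,d\omega$. Here
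$\widehat\cA_j(\omega)$ is the integral of $(2\omega)^{-1/2}\kappa f_j$ over
the sphere $|k|=\omega$, and it vanishes for $\omega\le0$. Then
\[\psi_{\{j\}}=-4\pi i\,\widehat\cA_j(\hel-e_0)\cdot p\varphi_0 ,\]
and $Q_1$ is the coefficient found in \cite{GZ2}. If all $f_j$ equal one
normalised function, then
$\Psi^{(n)}=\binom Nn\psi_{\{1,\dots,n\}}\otimes a^*(f_1)^{N-n}\Omega$. For the
normalised state this gives
\[Q\big(\Psi/\sqrt{N!}\big)=\alpha^{3n}\binom Nn
\frac{\|\one_c\psi_{\{1,\dots,n\}}\|^2}{n!}+o(\alpha^{3n}).\]
For $n=1$ this is the proportionality to the photon number known from
\cite{BKZ,Z,GZ2}. In general it expresses growth with the $n$-th power of the
intensity.
\end{remark}

\begin{remark}\label{r-GZ}
In \cite{GZ2} the ionisation probability is $\|(1-P_+)\Psi\|^2$, where $P_+$
projects onto the closed span of all outgoing photon states over $\Phi$. By
\eqref{outB}, $\Ran P_+\subseteq\cB$. Therefore
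\[\oQ(\Psi)\le\|(1-P_+)\Psi\|^2\le\|\Psi-a_+^*(f_{\{1,\dots,N\}})\Phi\|^2
=\alpha^3\|\Psi^{(1)}\|^2+o(\alpha^3).\]
If all $I_j$ lie in $(|e_0|,\infty)$, then $\Psi^{(1)}=\one_c\Psi^{(1)}$. So in
this case $\|(1-P_+)\Psi\|^2=\alpha^3Q_1+o(\alpha^3)$ holds without asymptotic
completeness.
\end{remark}

\subsection{For hydrogen every order occurs}
\begin{theorem}\label{t-pos}
Let $V=-Z/|x|$, and suppose $\kappa(k)\ne0$ for $|k|\le2|e_0|$. For every
$n\in\N$ and $\eps>0$ there is a wave function $f$ as in Hypothesis \ref{H2},
with energies in $(|e_0|/n,|e_0|/n+\eps)$, such that Theorem \ref{t-main}
applies to $f_1=\dots=f_n=f$ and $Q_n>0$.
\end{theorem}
\begin{proof}
We use circular polarisation, $\mathbf v=(1,i,0)$. Let $\mathcal L_j$ be the
space of $L^2$ functions $(x_1+ix_2)^j\rho(r)$, $r=|x|$. It reduces $\hel$,
which acts on $\rho$ as
\[L_j=-\partial_r^2-\frac{2j+2}r\,\partial_r-\frac Zr,\qquad
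\inf\sigma(L_j)=\frac{e_0}{(j+1)^2}.\]
This is the radial part of $-\Delta-Z/r$ in $\R^{2j+3}$. The operator
$\mathbf v\cdot p$ maps $\mathcal L_j\cap\sH^1$ to $\mathcal L_{j+1}$, and it
acts on $\rho$ as $iD$ with $D=-r^{-1}\partial_r$.

For $1\le j<n$ we have $(n-j)(j+1)\ge n$, so $1-j/n>(j+1)^{-2}$. Hence there is
$\omega_*\in(|e_0|/n,2|e_0|)$ with $e_0+j\omega_*<\inf\sigma(L_j)$ for
$1\le j<n$. In particular $(n-1)\omega_*<|e_0|$. For
$\underline\omega\in(0,\omega_*)^n$ put $\lambda_j=e_0+\omega_1+\dots+\omega_j$
and
\[\rho_{\underline\omega}=D(L_{n-1}-\lambda_{n-1})^{-1}D\cdots
D(L_1-\lambda_1)^{-1}D\varphi_0 .\]
Let $\phi(r,\lambda)$ be the solution of $L_n\phi=\lambda\phi$ with
$\phi(0,\lambda)=1$, and define
\[\cM(\underline\omega)=\int_0^\infty\phi(r,\lambda_n)
\rho_{\underline\omega}(r)\,r^{2n+2}dr .\]

\emph{$\cM$ is real analytic.} Let $0<\vartheta<|\lambda_{n-1}|^{1/2}$. For
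$1\le j<n$, the operator
$e^{\vartheta\la x\ra}(p^2-\lambda_j)e^{-\vartheta\la x\ra}$ has strictly
positive real part. The potential is relatively compact, and $\lambda_j$ is not
an eigenvalue of $L_j$. By the Fredholm alternative,
$e^{\vartheta\la x\ra}(\hel-\lambda_j)e^{-\vartheta\la x\ra}$ is invertible
from $\mathcal L_j\cap\sH^2$ to $\mathcal L_j$. So
$e^{\vartheta r}\rho_{\underline\omega}$ is square integrable and locally
analytic in $\underline\omega$. The function $\phi$ is entire in $\lambda$. For
every $\delta>0$ it is bounded by
$C_\delta\exp((|\mathrm{Im}\sqrt\lambda|+\delta)r)$, locally uniformly in
$\lambda$. Since $|\mathrm{Im}\sqrt{\lambda_n}|<|\lambda_{n-1}|^{1/2}$, the
claim follows.

\emph{$\cM>0$ for small $\underline\omega$.} Consider the cone of Gaussian
mixtures $\int_0^\infty e^{-sr^2}d\nu(s)$, $\nu\ge0$, which are finite for
$r>0$. It contains $1/r$ and $e^{-Zr/2}$, and we may take $\varphi_0$ to be a
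positive multiple of the latter. The cone is stable under products, convergent
sums and $D$. It is also stable under the heat semigroup of $\R^{2j+3}$, and
hence under $R_0=(-\Delta-\lambda)^{-1}$ for $\lambda<0$. If
$\lambda<\inf\sigma(L_j)$, then $\|R_0^{1/2}Zr^{-1}R_0^{1/2}\|<1$, so
\[(L_j-\lambda)^{-1}=\sum_{l\ge0}R_0(Zr^{-1}R_0)^l\]
preserves the square integrable elements of the cone. Thus
$\rho_{\underline\omega}\ge0$. It is not zero, because $D$ and the resolvents
are injective. For small $\underline\omega$ we have
$\lambda_n<\inf\sigma(L_n)$, so $\phi(\cdot,\lambda_n)>0$ by Sturm's theorem.
Hence $\cM>0$ there.

\emph{Choice of $f$.} By the last two steps, the zeros of
$\omega\mapsto\cM(\omega,\dots,\omega)$ in $(0,\omega_*)$ are isolated. So
there is an open interval $I\subset(|e_0|/n,\min\{\omega_*,|e_0|/n+\eps\})$
such that the real function $\cM$ has no zero on $I^n$. Take
$0\le u\in C_0^\infty(I)$, $u\ne0$, and
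\[f(k)=\frac{3\sqrt{2|k|}}{8\pi|k|^2\kappa(k)}\,u(|k|)\,\mathbf v^\perp .\]
Then $\cA_j(t,0)=\mathbf v\int e^{-it\omega}u(\omega)d\omega$. As
$\mathbf v\cdot\mathbf v=0$, the quadratic terms in \eqref{dyson} vanish.
Solving the recursion, we find that $J^0_{\{1,\dots,n\}}(t)\in\mathcal L_n$ has
radial part
\[c_n\int e^{-it(\omega_1+\dots+\omega_n)}u(\omega_1)\cdots u(\omega_n)\,
\rho_{\underline\omega}\,d\underline\omega,\qquad c_n\ne0 .\]
In the eigenfunction expansion of $L_n$, the vector $\psi_{\{1,\dots,n\}}$ is
therefore represented on $\lambda>0$ by the continuous function
\[-2\pi i\,c_n\int\delta(\lambda-\lambda_n)\,u(\omega_1)\cdots u(\omega_n)\,
\cM(\underline\omega)\,d\underline\omega .\]
On $I^n$ we have $\lambda_n>0$, and $\cM$ has a fixed sign. So this function is
not identically zero. The spectral measure of $L_n$ on $(0,\infty)$ is
equivalent to Lebesgue measure, and we conclude that $Q_n>0$.
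\end{proof}

\subsection{The first radiative correction}\label{s-rad}
In this section $V=-Z/|x|$, $N=1$ and $I_1\subset(|e_0|,\infty)$. The first
order amplitude without dipole approximation is
\[\psi^\alpha=-2i\int_\R e^{it(\hel-e_0)}\cA_1(t,\alpha x)\cdot p\varphi_0\,dt .\]
By \eqref{Adecay} and the exponential decay of $\varphi_0$, it is a smooth
function of $\alpha\in\R$. Since $\cA_1$ has frequencies in $I_1$,
$\psi^\alpha$ lies in $\Ran\one_{e_0+I_1}(\hel)$. Splitting the integral at
$|t|=r$ and using Lemma \ref{l-max} gives $\|F_{c_*r}\psi^\alpha\|\le
C_Mr^{-M}$. So $\|\la x\ra^M\psi^\alpha\|\le C_M$. We put
\begin{gather*}
\eta=\psi^\alpha\otimes\Omega,\qquad \eta_s=e^{-is\hH_0}\eta,\\
W=\hH-\hH_0=2gA(\alpha x)\cdot p+g^2A(\alpha x)^2-(E-e_0).
\end{gather*}
By Lemma \ref{l-gs}(b), $g^{-1}W:\sH^1\otimes\Omega\to\hr$ is uniformly bounded
and converges strongly. Moreover $g^{-2}P_\Omega WP_\Omega$ is a convergent
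multiple of $P_\Omega$.

The part of a state that stays behind is measured by
\[\ob(X)=\lim_{R\to\infty}\limsup_{t\to\infty}\|(1-F_R)e^{-itH}X\| ,\]
and by $\ub(X)$, defined with $\liminf$. The function $\ob$ is a seminorm, is
dominated by the norm, and is invariant under $e^{isH}$. We have
$|\ub(X)-\ub(X')|\le\ob(X-X')$ and
\begin{equation}\label{Qb}
\oQ(X)=\|X\|^2-\ub(X)^2,\qquad \uQ(X)=\|X\|^2-\ob(X)^2 .
\end{equation}
The norm of $W\eta_s$ does not decay as $s\to\infty$. The next lemma shows that
its seminorm becomes small, so that Cook's method can be used with $\ob$.

\begin{lemma}\label{l-cook}
$\ob(\eta_s)+g^{-1}\ob(W\eta_s)\le C_M(s^{-M}+\alpha^M)$ for $s\ge2$.
\end{lemma}
\begin{proof}
Put $\psi_s=e^{-is\hel}\psi^\alpha$ and $y=x/2s$. All $\|\hel^m\psi_s\|$ are
bounded. So $\psi_s$ is bounded in $\sH^2$, and by elliptic regularity it is
bounded in every $\sH^m$ away from the origin. By \eqref{minvel} and Lemma
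\ref{l-max}, its $L^2$ norm outside some shell $c\le|y|\le c^{-1}$ is
$\cO(s^{-M})$. Take $\zeta\in C_0^\infty(\R^3\setminus\{0\})$ equal to $1$ near
this shell, and let $\phi_s=\zeta(y)\psi_s$. By interpolation,
$\psi_s-\phi_s=\cO(s^{-M})$ in $\sH^1$, and
\[(i\partial_s-p^2-s^{-1}w(y))\phi_s=\cO(s^{-M})\quad\text{in every }\sH^m .\]
Here $w\in C_0^\infty$ is real and equals $-Z/(2|y|)$ on $\supp\zeta$. The
right hand side is supported in $|x|\le Cs$.

The components of $Y=x-2sp=-2s\,e^{ix^2/4s}pe^{-ix^2/4s}$ commute with
$i\partial_s-p^2$, and $[Y,w(y)]=i(\nabla w)(y)$. Hence
\[\frac d{ds}\|Y^\beta\phi_s\|\le\frac Cs\sum_{|\beta'|<|\beta|}
\|Y^{\beta'}\phi_s\|+Cs^{-2}.\]
By induction $\|Y^\beta\phi_s\|\le C(\log s)^{|\beta|}$. In particular
\begin{equation}\label{profile}
\|\partial_x^\beta(e^{-ix^2/4s}\phi_s)\|\le C_\beta s^{-|\beta|/2}.
\end{equation}
With a fixed smooth partition of unity in $y$, write $\phi_s$ as a finite sum
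of functions $\phi_s^i$ supported in $|y-q_i|\le r/2$, where $2r<|q_i|$. They
also satisfy \eqref{profile}. Let $|k-q_i|>r$. On the support of $\phi^i_s$,
the phase $x^2/4s-k\cdot x$ has gradient $y-k$, of length at least $c\la k\ra$.
Integrating by parts $m$ times gives
$|\widehat{\phi_s^i}(k)|\le C_ms^{(3-m)/2}\la k\ra^{-m}$. Thus
\begin{equation}\label{ploc}
\one(|p-q_i|>r)\phi_s^i=\cO(s^{-M})\quad\text{in }\sH^1 .
\end{equation}

Let $X$ be $\phi_s^i\otimes\Omega$ or $g^{-1}W(\phi_s^i\otimes\Omega)$. It is
supported in $|y-q_i|\le r$. Since $W$ commutes with $P$, and $P=p$ on
$\Ran P_\Omega$, \eqref{ploc} gives $\one(|P-q_i|>r)X=\cO(s^{-M})$. All norms
$\|\Lambda^m\partial_x^\beta X\|$ are bounded, and $V$ has bounded derivatives
on the support of $X$. So $\|K^mX\|\le C_m$, and
$\one(K>\alpha^{-1/2})X=\cO(\alpha^M)$. Theorem \ref{t-esc} with $T=s$ and
$r'=2r$ now gives $\ob(X)\le C_M(s^{-M}+\alpha^M)$. Sum over $i$, and estimate
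the contribution of $\psi_s-\phi_s$ in norm.
\end{proof}

\begin{theorem}\label{t-rad}
Let $V=-Z/|x|$, $N=1$ and $I_1\subset(|e_0|,\infty)$. There are real numbers
$q_3,q_5,q_6$, the same for $\oQ$ and $\uQ$, such that
\[Q(\Psi)=\alpha^3\|\psi^\alpha\|^2+q_6\alpha^6+o(\alpha^6)
=q_3\alpha^3+q_5\alpha^5+q_6\alpha^6+o(\alpha^6).\]
Here $q_3=Q_1$, and $q_6=c_1-c_2^2$ with the limits $c_1$ and $c_2$ from
\eqref{c1} and \eqref{c2}.
\end{theorem}
\begin{proof}
Let $\xi=\xi_{\{1\}}$. By \eqref{red} and \eqref{outB}, $Q(\Psi)=g^2Q(\xi)$. In
view of \eqref{Qb}, we have to expand $\|\xi\|^2$, $\ob(\xi)$ and $\ub(\xi)$.

\emph{Step 1: The norm.} Put $J(t)=2\cA_1(t,\alpha x)\cdot\Pi\Phi$ and
$\widetilde J(t)=2\cA_1(t,\alpha x)\cdot p\Phi_0$. By Lemma \ref{l-gs}(b), for
each $t$ the vectors $g^{-1}(J-\widetilde J)$ and
$g^{-2}P_\Omega(J-\widetilde J)$ converge in $\hr$. Also $\widetilde J$
converges in $\sH^1\otimes\Omega$. All three are $\cO(\la t\ra^{-M})$ in these
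norms: use \eqref{Adecay} where $\alpha|x|\le\la t\ra/2$, and exponential decay
elsewhere. By Duhamel's formula,
\begin{align*}
d(s,t)&:=e^{is\hH}J(t)-e^{is\hH_0}\widetilde J(t)\\
&=e^{is\hH}(J-\widetilde J)(t)
+i\int_0^se^{i(s-\tau)\hH}We^{i\tau\hH_0}\widetilde J(t)\,d\tau .
\end{align*}
So $g^{-1}d(s,t)$ converges and is $\cO(\la s\ra\la t\ra^{-M})$. By \eqref{xi},
$\xi-\eta=-i\int d(t,t)dt$. Hence $g^{-1}(\xi-\eta)$ converges.

Duhamel's formula in the opposite order gives
\begin{align*}
\la\eta,d(t,t)\ra&=\la\eta_t,P_\Omega(J-\widetilde J)(t)\ra
+i\int_0^t\la W\eta_{t-s},d(s,t)\ra\,ds\\
&\quad+i\int_0^t\la P_\Omega WP_\Omega\eta_{t-s},
e^{is\hH_0}\widetilde J(t)\ra\,ds .
\end{align*}
The vector $\eta$ has bounded energy, so it converges in $\sH^2\otimes\Omega$.
Each of the three terms, divided by $g^2$, therefore converges and is
$\cO(\la t\ra^{-2})$. Thus $g^{-2}\la\eta,\xi-\eta\ra$ converges. It follows
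that the limit
\begin{equation}\label{c1}
c_1=\lim_{\alpha\to0}\frac{\|\xi\|^2-\|\eta\|^2}{g^2}
=\lim_{\alpha\to0}\frac{\|\xi-\eta\|^2+2\re\la\eta,\xi-\eta\ra}{g^2}
\end{equation}
exists.

\emph{Step 2: The part that stays behind.} For fixed $T\ge2$, the vector
\[X_{T,\alpha}=g^{-1}(\xi-\eta)-ig^{-1}\int_0^Te^{is\hH}W\eta_s\,ds\]
converges to some $X_T$. With $\tau=1/\alpha$ we have
\[\eta=e^{i\tau\hH}\eta_\tau-i\int_0^\tau e^{is\hH}W\eta_s\,ds .\]
So Lemma \ref{l-cook} gives, for $\alpha<1/T$,
\[\ob(g^{-1}\xi-X_{T,\alpha})\le g^{-1}\ob(\eta_\tau)
+g^{-1}\int_T^\tau\ob(W\eta_s)\,ds\le C(\alpha+T^{-1}).\]
By Theorem \ref{t-stab} and \eqref{Qb}, both $\ob(X_{T,\alpha})$ and
$\ub(X_{T,\alpha})$ tend to $\|\one_{pp}X_T\|$. Hence all limit points of
$g^{-1}\ob(\xi)$ and $g^{-1}\ub(\xi)$ lie within $C/T$ of $\|\one_{pp}X_T\|$.
This holds for every $T$, so the following limits exist, are finite, and agree:
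\begin{equation}\label{c2}
c_2=\lim_{T\to\infty}\|\one_{pp}X_T\|=\lim_{\alpha\to0}g^{-1}\ob(\xi)
=\lim_{\alpha\to0}g^{-1}\ub(\xi).
\end{equation}

Equations \eqref{Qb}, \eqref{c1} and \eqref{c2} give
$Q(\Psi)=g^2\|\psi^\alpha\|^2+g^4(c_1-c_2^2)+o(g^4)$. Finally, the reflection
$x\mapsto-x$ maps $\psi^\alpha$ to $-\psi^{-\alpha}$. So $\|\psi^\alpha\|^2$ is
a smooth even function of $\alpha$, and it equals
$Q_1+q_5\alpha^2+\cO(\alpha^4)$.
\end{proof}

\begin{remark}
Physically, $c_1$ is the radiative correction to the probability that the
photon interacts at all. The term $c_2^2$ removes the Rayleigh and Raman
processes, after which the electron is still bound. The inequalities in Remark
\ref{r-GZ} show that the probability of \cite{GZ2} is also
$q_3\alpha^3+q_5\alpha^5+\cO(\alpha^6)$.
\end{remark}

\end{document}
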